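\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\qbinom}[2]{\begin{bmatrix}#1 \\ #2\end{bmatrix}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\eop}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Duality from a Single Recurrence]{Duality for Finite Multiple
Harmonic $q$-Series from a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bradley's duality theorem for finite multiple
harmonic $q$-series. The two sides, taken over all argument lists at once,
form two power series in non-commuting variables, and these satisfy the
same first order recurrence. The one calculation involving Gaussian
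binomial coefficients consists of removing the first or the last factor
from $(1-qt)\cdots(1-q^nt)$. The duality is thereby identified as a
$q$-Chu-Vandermonde sum with non-commuting parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}

Andrews and Uchimura~\cite{AndUchi} derived Van Hamme's identity
\begin{equation}\label{hamme}
   \sum_{k=1}^n \frac{q^k}{1-q^k}
   =\sum_{k=1}^n \frac{(-1)^{k+1}q^{k(k+1)/2}}{1-q^k}\qbinom{n}{k}
\end{equation}
from the $q$-Chu-Vandermonde sum. Dilcher~\cite{Dil} and
Prodinger~\cite{Prod} found extensions of~\eqref{hamme} in which one side
is a nested sum. Bradley~\cite{Brad} then proved a duality, stated below as
Theorem~\ref{thm:main}, that contains all of these and allows arbitrary
exponents. Its limit as $q\to1$ is Hoffman's identity~\cite{HoffQsym}.

Several proofs of the duality are known. Bradley establishes two
recurrences by rearranging binomial sums, and inducts on the argument list.
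Kawashima~\cite{Kawa} runs the induction with $q$-partial differential
operators. Seki and Yamamoto~\cite{SY} (see also~\cite{Seki}) introduce a
connected sum, prove two transport relations by telescoping, and apply them
repeatedly. Maw~\cite{Maw} evaluates two Jackson integral operators on two
families of polynomials, and iterates the four resulting formulas. The last
two proofs are the shortest we know of. Each of the four works its way
along the argument list, with one rule for raising an exponent and another
for starting a new summation index.

The proof given here needs neither an induction on the argument list nor
separate rules for the two kinds of step. After two geometric series have
been summed, all that remains is to substitute one polynomial into one
linear relation (Proposition~\ref{prop:transform}). The only outside fact
used is the finite $q$-binomial theorem, whose one-line proof we include.

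The ingredients have precedents. The coding of argument lists by words is
that of Hoffman~\cite{HoffAlg}, and the dual word appears
in~\cite[\S4]{Brad}. Proposition~\ref{prop:transform} is a recursive form
of the $q$-Chu-Vandermonde sum, which Schlosser~\cite[\S4]{Schl} extended
to non-commuting parameters by a twofold induction. We prove it by the
familiar umbral device of replacing powers by subscripts, applied to
products that also occur in~\cite{Kawa,Maw}. What we have not found in the
literature is the observation that this one summation already is the
duality theorem.

\section{Main Result}\label{sect:Main}

Fix $0<q<1$, and write
\[
   [k]:=\frac{1-q^k}{1-q},\qquad
   \qbinom{n}{k}:=\prod_{j=1}^k\frac{[n-j+1]}{[j]}\quad(0\le k\le n).
\]
A \emph{list} is a non-empty finite sequence $\vec s=(s_1,\dots,s_m)$ of
positive integers, and $\{1\}^a$ stands for a string of $a$ ones.

\begin{Def}\label{def:ZA}
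For a list $\vec s$ and an integer $n\ge0$, put
\begin{align*}
   Z_n[\vec s\,] &:= \sum_{n\ge k_1\ge\cdots\ge k_m\ge1}\;
   \prod_{j=1}^m \frac{q^{k_j}}{[k_j]^{s_j}},\\
   A_n[\vec s\,] &:= \sum_{n\ge k_1\ge\cdots\ge k_m\ge1}
   (-1)^{k_1+1}q^{k_1(k_1+1)/2}\qbinom{n}{k_1}
   \prod_{j=1}^m \frac{q^{(s_j-1)k_j}}{[k_j]^{s_j}}.
\end{align*}
\end{Def}

\begin{Thm}[{Bradley~\cite[Theorem 1]{Brad}}]\label{thm:main}
For all positive integers $n$, $r$ and $a_1,b_1,\dots,a_r,b_r$, the lists
\begin{align*}
   \vec s&=(\{1\}^{a_1-1},b_1+1,\dots,\{1\}^{a_{r-1}-1},b_{r-1}+1,
            \{1\}^{a_r-1},b_r),\\
   \vec t&=(a_1,\{1\}^{b_1-1},a_2+1,\{1\}^{b_2-1},\dots,
            a_r+1,\{1\}^{b_r-1})
\end{align*}
satisfy $Z_n[\vec s\,]=A_n[\vec t\,]$.
\end{Thm}

\begin{Ex}
The case $r=1$ reads $Z_n[\{1\}^{a-1},b]=A_n[a,\{1\}^{b-1}]$. For $b=1$
this is Dilcher's identity, and for $a=b=1$ it is~\eqref{hamme}.
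\end{Ex}

\begin{Ex}\label{ex:122}
The choice $r=2$, $(a_1,b_1,a_2,b_2)=(2,1,1,2)$ yields
$Z_n[1,2,2]=A_n[2,2,1]$.
\end{Ex}

\section{Duality}\label{sect:dual}

Let $x$ and $y$ be non-commuting variables. To a list $\vec s$ attach the
two words
\[
   w(\vec s\,):=x^{s_1-1}y\,x^{s_2-1}y\cdots x^{s_m-1}y,\qquad
   w^*(\vec s\,):=y^{s_1-1}x\cdots y^{s_{m-1}-1}x\,y^{s_m-1}y.
\]
Each of $w$ and $w^*$ is a bijection from lists onto words ending in $y$.
For the lists of Theorem~\ref{thm:main} we have
$w(\vec s\,)=w^*(\vec t\,)$, since both words are
\[
   y^{a_1-1}x^{b_1}y^{a_2}x^{b_2}\cdots y^{a_r}x^{b_r}
\]
with the last letter changed to $y$. In Example~\ref{ex:122} the common
word is $yxyxy$.

In the algebra $\R\langle\!\langle x,y\rangle\!\rangle$ of formal power
series, form the sums over all lists
\[
   F_n:=1+\sum_{\vec s}Z_n[\vec s\,]\,w(\vec s\,),\qquad
   H_n:=1+\sum_{\vec s}A_n[\vec s\,]\,w^*(\vec s\,).
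\]
Comparing coefficients, we see that Theorem~\ref{thm:main} follows from the
identity $F_n=H_n$.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Grouping the terms of $H_n$ by the value $k$ of the first index gives
\begin{equation}\label{transform}
   H_n=\sum_{k=0}^n(-1)^kq^{k(k+1)/2}\qbinom{n}{k}G_k,
\end{equation}
where $G_0:=1$ and
\[
   G_k:=-\sum_{\vec s}w^*(\vec s\,)\sum_{k=k_1\ge\cdots\ge k_m\ge1}\;
   \prod_{j=1}^m\frac{q^{(s_j-1)k_j}}{[k_j]^{s_j}},\qquad k\ge1.
\]
Put $\gamma:=1/(1-q)$, $\alpha:=\gamma-x$ and $\beta:=\gamma+y$, so that
\[
   [k]-x=\alpha-q^k\gamma,\qquad
   [k]-q^ky=\gamma-q^k\beta,\qquad
   [k]-x-q^ky=\alpha-q^k\beta.
\]

\begin{Prop}\label{prop:first}
For $n\ge1$ and $k\ge0$,
\begin{align}
   (\alpha-q^n\beta)F_n&=(\alpha-q^n\gamma)F_{n-1},\label{recF}\\
   (\alpha-q^{k+1}\beta)G_{k+1}&=(\gamma-q^k\beta)G_k.\label{recG}
\end{align}
\end{Prop}

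\begin{Prop}\label{prop:transform}
If elements $\alpha,\beta,\gamma,G_0,G_1,\dots$ of any associative real
algebra satisfy~\eqref{recG} for all $k\ge0$, then the
sums~\eqref{transform} satisfy
\[
   (\alpha-q^n\beta)H_n=(\alpha-q^n\gamma)H_{n-1},\qquad n\ge1.
\]
\end{Prop}

Thus $F_n$ and $H_n$ obey the same recurrence, and $F_0=H_0=1$. The series
$\alpha-q^n\beta$ is invertible, its constant term being $[n]\ne0$. Hence
$F_n=H_n$ for all $n$, and the theorem follows once the two propositions
are proved.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:first}.}
We sum over the first exponent $s_1$, using the geometric series
\[
   \sum_{s\ge1}\frac{x^{s-1}}{[k]^s}=([k]-x)^{-1},\qquad
   \sum_{s\ge1}\frac{(q^ky)^{s-1}}{[k]^s}=([k]-q^ky)^{-1},\qquad k\ge1.
\]
The difference $F_n-F_{n-1}$ consists of the terms of $F_n$ with $k_1=n$.
In these, the first exponent contributes $q^n([n]-x)^{-1}y$, and the rest
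of the list, which may be empty, contributes $F_n$. So
\[
   ([n]-x)(F_n-F_{n-1})=q^nyF_n,
\]
which is~\eqref{recF}. In $G_k$, the first exponent contributes
$([k]-q^ky)^{-1}$. It is followed by $y$ if $m=1$, and by
$x\,w^*(s_2,\dots,s_m)$ with $1\le k_2\le k$ if $m>1$. So
\[
   ([k]-q^ky)G_k=-y+x(G_1+\cdots+G_k).
\]
This also holds for $k=0$. Subtracting it from the same equation for $k+1$
gives~\eqref{recG}. \eop

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:transform}.}
Let $L$ be the linear map on real polynomials in $t$ with $L(t^k)=G_k$.
Equation~\eqref{recG} is the case $f(t)=t^k$ of
\begin{equation}\label{key}
   \alpha L\big(tf(t)\big)+\beta L\big((1-qt)f(qt)\big)
   =\gamma L\big(f(t)\big),
\end{equation}
which therefore holds for every polynomial $f$. By the $q$-binomial
theorem,
\begin{equation}\label{qbinom}
   p_n(t):=\prod_{j=1}^n(1-q^jt)
   =\sum_{k=0}^n(-1)^kq^{k(k+1)/2}\qbinom{n}{k}t^k,
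\end{equation}
so $L(p_n)=H_n$. Take $f=p_{n-1}$. Removing the last or the first factor of
$p_n$ shows that
\[
   q^ntf(t)=p_{n-1}(t)-p_n(t),\qquad (1-qt)f(qt)=p_n(t).
\]
Hence~\eqref{key}, multiplied by $q^n$, reads
$\alpha(H_{n-1}-H_n)+q^n\beta H_n=q^n\gamma H_{n-1}$, as required. \eop

\begin{Rem}
The same two factorizations prove~\eqref{qbinom}. From
$(1-q^{n+1}t)p_n(t)=(1-qt)p_n(qt)$, the coefficients $c_k$ of $p_n$ satisfy
$[k]c_k=-q^k[n-k+1]c_{k-1}$, and $c_0=1$.
\end{Rem}

\section{Sums With Strict Inequalities}\label{sect:strict}

The proof of Theorem~\ref{thm:main} is now complete. As a further
illustration, we show that interchanging $\beta$ and $\gamma$ handles the
sums $Z_n^{>}[\vec s\,]$, defined like $Z_n[\vec s\,]$ but over
$n\ge k_1>\cdots>k_m\ge1$. Say that $\vec t$ \emph{refines} $\vec s$ if
$\vec s$ results from $\vec t$ by merging some (possibly no) adjacent
entries into their sums.

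\begin{Thm}\label{thm:strict}
For every list $\vec s=(s_1,\dots,s_m)$ and every $n\ge0$,
\[
   (-1)^mZ_n^{>}[\vec s\,]
   =\sum_{\vec t}\;\sum_{n\ge k_1>\cdots>k_l\ge1}
   (-1)^{k_1}q^{k_1(k_1+1)/2}\qbinom{n}{k_1}
   \prod_{j=1}^l\frac1{[k_j]^{t_j}},
\]
where $\vec t=(t_1,\dots,t_l)$ runs over the lists that refine $\vec s$.
\end{Thm}

\noindent{\bf Proof.}
Write $u_k=[k]-x$. The series
\[
   F_n':=1+\sum_{\vec s}(-1)^mZ_n^{>}[\vec s\,]\,w(\vec s\,)
   =(1-q^nu_n^{-1}y)\cdots(1-qu_1^{-1}y)
\]
satisfy~\eqref{recF} with $\beta$ and $\gamma$ interchanged. After the same
interchange, \eqref{recG} becomes $u_{k+1}G'_{k+1}=([k]+y)G'_k$. Since
$[k]+y=u_k+x+y$, its solution with $G_0'=1$ is, for $k\ge1$,
\begin{align*}
   G_k'&=u_k^{-1}\big(1+(x+y)u_{k-1}^{-1}\big)\cdots
         \big(1+(x+y)u_1^{-1}\big)y\\
   &=\sum_{\vec t}\;\sum_{k=k_1>\cdots>k_l\ge1}
   \frac{x^{t_1-1}(x+y)\cdots(x+y)x^{t_l-1}y}
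        {[k_1]^{t_1}\cdots[k_l]^{t_l}}.
\end{align*}
By Proposition~\ref{prop:transform} and the invertibility of $u_n$, the
series $F_n'$ is the transform~\eqref{transform} of the $G_k'$. The word
$w(\vec s\,)$ occurs once in the last numerator if $\vec t$ refines
$\vec s$, and otherwise not at all. Comparing its coefficients gives the
result. \eop

\medskip
The list $\{1\}^m$ is its own only refinement, and in that case
Theorem~\ref{thm:strict} reduces to~\cite[Theorem 2]{Brad}.

\section{Final Remarks}

Solving the recurrences~\eqref{recF} and~\eqref{recG} turns the identity
$H_n=F_n$ into
\begin{multline*}
   \sum_{k=0}^n(-1)^kq^{k(k+1)/2}\qbinom{n}{k}
   \prod_{j=1}^k(\alpha-q^j\beta)^{-1}(\gamma-q^{j-1}\beta)\\
   =\prod_{j=1}^n(\alpha-q^j\beta)^{-1}(\alpha-q^j\gamma),
\end{multline*}
where $j$ decreases from left to right in each product. For commuting
parameters this is the classical $q$-Chu-Vandermonde sum, and in general it
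is a sum of type~I in the terminology of~\cite{Schl}. Its coefficient of
$y$ is~\eqref{hamme}, and its other coefficients are the remaining cases of
Theorem~\ref{thm:main}. So the derivation of~\eqref{hamme}
in~\cite{AndUchi} extends to the full duality, provided that $x$ and $y$
are not allowed to commute.

\end{document}
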